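\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Star}{Star}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{VP}{The Vanishing Problem}
\newtheorem*{MT}{Main Theorem}

\begin{document}
\title{A Vanishing Theorem for Matroids \emph{via} Slices of the Bergman Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ denote the Bergman fan of a loopless matroid, let $\phi$ be a rational linear map and let $\kappa=\dim\phi(\Sigma)$. The analogue of Kawamata--Viehweg vanishing for matroids predicts that $\Sigma\setminus\ker\phi$ has no reduced rational homology in degrees $j\le\kappa-2$. A special case underlies the positivity of Speyer's $g$-polynomial. We show, for every matroid and every $\phi$, that the homology in such a degree $j$ is carried by the maximal cones whose images have dimension less than $j$. The prediction therefore always holds in degrees $0$ and $1$. It holds in all degrees for matroids of rank at most four, and in any rank when the fibers of $\phi$ on $\Sigma$ have dimension at most two. No realization and no form of Kodaira's lemma is needed. The general case remains open.
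\end{abstract}

\section{Motivation and Introduction}\label{Intro}

Let $M$ be a loopless matroid of rank $d+1$ on $[n]$ and let $V=\RR^n/\RR(1,\ldots,1)$. The Bergman fan $\Sigma\subseteq V$ has one cone for each chain of nonempty proper flats, spanned by their indicator vectors \cite{AK}. It is pure of dimension $d$. We use the same letter for the fan and for its support. Fix a rational linear map $\phi:V\to W$ which is not zero on $\Sigma$. For a finite union of polyhedra $Y\subseteq V$, we set
$$\kappa(Y)=\dim\phi(Y),$$
and we abbreviate $\kappa(\Sigma)$ to $\kappa$.

In \cite{Speyer}, Speyer introduced a polynomial $g_M(t)$ and used its positivity to bound the number of faces of a tropical linear space. His proof of positivity applies Kawamata--Viehweg vanishing to a generically finite map, and so requires a realization of $M$ in characteristic zero. He singled out this step as the obstacle to treating all matroids.

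Berget and Fink \cite{BF}, and then Eur, Fink and Larson \cite{EFL}, proved that the coefficient of $t^{d+1}$ is always nonnegative. Wang \cite{Wang} has now done the same for every coefficient. His proof reduces to one instance of the following problem, which is what Kawamata--Viehweg vanishing becomes on the Bergman fan.

\begin{VP}
Is $\tH_j(\Sigma\setminus\ker\phi;\QQ)=0$ for all $j\le\kappa-2$?
\end{VP}

The case $\kappa=d$ corresponds to a big and nef divisor. Wang gives a positive answer in this case when $M$ is realizable over some field. He does so by combining a Bochner argument with a substitute for Kodaira's lemma, the weak Kodaira decomposition, which he obtains from the realization. For the particular map that computes $g_M$, he removes realizability with a theorem on Orlik--Solomon algebras which depends on the special shape of that map. For other maps he proposes two conjectures, one of them with Adiprasito \cite[Conjectures 1.10 and 1.14]{Wang}. A numerical form of Kawamata--Viehweg vanishing in rank three is due to Cheng \cite{Cheng}.

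Let $D_j$ be the union of the sets $\sigma\setminus\ker\phi$, where $\sigma$ runs over the maximal cones of $\Sigma$ with $\kappa(\sigma)<j$. A cone with $\kappa(\sigma)=0$ lies in $\ker\phi$, so $D_0$ and $D_1$ are empty.

\begin{MT}
For every loopless matroid, every $\phi$ and every $0\le j\le\kappa-2$, the map
$$\tH_j(D_j;\QQ)\longrightarrow\tH_j(\Sigma\setminus\ker\phi;\QQ)$$
is surjective. In particular, $\Sigma\setminus\ker\phi$ is connected if $\kappa\ge2$, and $H_1(\Sigma\setminus\ker\phi;\QQ)=0$ if $\kappa\ge3$.
\end{MT}

In applications one wants vanishing for the preimage of a polyhedron, as follows.

\begin{cor}\label{Global}
Let $\rho$ be the smallest positive value of $\kappa(\sigma)$ on a maximal cone of $\Sigma$, and let $s=\min(\kappa,\rho+2)$. Then $\tH_j(\Sigma\setminus\phi^{-1}(K);\QQ)=0$ for every pointed polyhedral cone $K\subseteq W$ and every $j<s-1$. For every pointed polyhedron $P\subseteq W$ of codimension $c$, with relative boundary $\partial P$,
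$$H_j\big(\Sigma\cap\phi^{-1}(P),\ \Sigma\cap\phi^{-1}(\partial P);\QQ\big)=0\qquad\text{for } j<s-c.$$
We have $s=\kappa$, so that the Vanishing Problem has a positive answer, in each of these cases:
\begin{enumerate}
\item $M$ has rank at most four;
\item $\kappa\le3$, with $M$ of any rank;
\item every fiber of $\phi|_\Sigma$ over a nonzero point has dimension at most $d-\kappa+2$.
\end{enumerate}
\end{cor}

These results fall short of a full solution of the Vanishing Problem. The first case they leave open is $H_2$ in rank five, and we describe the obstacle in section \ref{Questions}.

Here is the strategy. Following Wang, we represent a homology class by a harmonic cochain, and view that cochain as a differential form on $\Sigma$ which is annihilated by the coordinates of $\phi$. On an irreducible variety, such a form would vanish on a nonempty open set and hence everywhere. On a fan, a form can vanish on one cone and not on the next. Our contribution is a partial substitute for the missing unique continuation. We cut $\Sigma$ by affine equations until the form becomes a function or a $1$-form. In the second case, a level set of a multivalued integral of the $1$-form is a hypersurface of self-intersection zero which $\phi$ contracts to finitely many points. The Hodge index theorem on the slice forbids this.

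\section{Geometric Preliminaries}\label{Prelim}

All polyhedra we construct are rational. For a simplicial fan $\Phi$, we write $A^\bullet(\Phi)$ for the real Chow ring. Thus $A^1(\Phi)$ is the space of functions linear on each cone, modulo linear functions. A class is \emph{ample} if it comes from a strictly convex function.

Call a simplicial fan \emph{matroidal} if it has an ample class and its support is a product of Bergman fans, up to a rational linear isomorphism. A vector space is the Bergman fan of a Boolean matroid, so vector spaces may occur as factors. Stars of cones in matroidal fans are matroidal. A matroidal fan of dimension $e$ has a positive balanced weight on its maximal cones, unique up to scale. This gives a map $\deg:A^e(\Phi)\to\RR$, which is positive on products of ample classes and nonnegative on products of convex classes.

We will use the following form of the Hodge--Riemann relations. It is due to Adiprasito, Huh and Katz \cite{AHK}, was extended to products and subdivisions by Ardila, Denham and Huh \cite[Theorem 1.6 and Lemma 5.27]{ADH}, and takes this mixed form by Cattani's theorem \cite{Cattani}.

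\begin{prop}\label{HR}
Let $\Phi$ be a matroidal fan of dimension $e\ge2$ and let $\omega_0,\ldots,\omega_{e-2}$ be ample. If $x\in A^1(\Phi)$ satisfies $\deg(x\,\omega_0\omega_1\cdots\omega_{e-2})=0$, then $\deg(x^2\omega_1\cdots\omega_{e-2})\le0$, with equality only when $x=0$.
\end{prop}

We now fix a subdivision of $\Sigma$. Choose rational coordinates on $W$, and let $B(v)$ be the sum of the absolute values of the coordinates of $\phi(v)$. This function is convex and vanishes exactly on $\ker\phi$. By lemma \ref{Subdivide}, there is a simplicial subdivision $\Sigma'$ of $\Sigma$, on whose cones $B$ is linear, which carries a rational strictly convex function $\omega$. The fan $\Sigma'$ is matroidal.

Let $m=(m_1,\ldots,m_t)$ be rational linear functions on $V$. Call $y\in\QQ^t$ \emph{general} if, for each $i\le t$, the point $(y_1,\ldots,y_i)$ avoids the image under $(m_1,\ldots,m_i)$ of every cone of $\Sigma'$ on which that map has rank less than $i$. General points are dense. A \emph{slice} of codimension $t$ is a connected component $X$ of $\Sigma\cap m^{-1}(y)$, for general $y$. Its \emph{cells} are its nonempty intersections with cones of $\Sigma'$, and they are pointed polyhedra. We allow $t=0$, in which case $X=\Sigma$.

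Suppose that $x\in X$ lies in the relative interior of $\tau\in\Sigma'$. Then $m$ maps $\Span\tau$ onto $\RR^t$, so $\Span\tau$ has a complement inside $\ker m$. The local cone of $X$ at $x$ is therefore isomorphic to
\begin{equation}\label{Local}
(\Span\tau\cap\ker m)\times\Star(\tau).
\end{equation}
Thus $X$ is pure of dimension $d-t$ and is locally a product of Bergman fans. As a component of a transverse intersection of tropical cycles, it has positive balanced weights \cite[Section 3.6]{MS}.

A \emph{sheet} in $X$ is a nonempty finite union of polyhedra $Z\subset X$, together with an affine function $u_x$ on $V$ for each $x\in Z$, such that:
\begin{enumerate}
\item near $x$, the set $Z$ is the zero set of $u_x$ in $X$;
\item $u_x$ is not constant on the smallest cell containing $x$;
\item for $x'\in Z$ near $x$, the germs of $u_x$ and $u_{x'}$ on $X$ at $x'$ agree.
\end{enumerate}
For example, a slice of codimension $t$ is a sheet in the slice of codimension $t-1$ obtained by dropping its last equation.

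\section{Regular forms and summary of results}\label{Summary}

A \emph{$p$-form} $z$ on $\Sigma'$ consists of an alternating $p$-form $z_\sigma$ on $\Span\sigma$ for every cone $\sigma$, compatible with restriction to faces. We call $z$ \emph{regular} if, for every cone $\tau$ and all $v_1,\ldots,v_{p-1}\in\Span\tau$, there is a single linear function on $V$ which restricts to $z_\sigma(\,\cdot\,,v_1,\ldots,v_{p-1})$ for every $\sigma\supseteq\tau$. We will impose two further conditions:
\begin{itemize}
\item[(A)] $h\wedge z=0$ for every linear function $h$ that factors through $\phi$;
\item[(N)] $z_\sigma(v,\,\cdot\,,\ldots,\,\cdot\,)=0$ for every cone $\sigma$ and every $v\in\sigma\cap\ker\phi$.
\end{itemize}
In the realizable case, one should think of a logarithmic form with no poles along the boundary divisors indexed by rays in $\ker\phi$.

The Main Theorem rests on three propositions. The first is essentially Wang's \cite[Section 5 and Proposition 1.12]{Wang}. We include a short proof because we need to keep track of supports.

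\begin{prop}\label{Harmonic}
Let $1\le p\le d-1$. For every class in $\tH_{p-1}(\Sigma\setminus\ker\phi;\QQ)$ there is a rational regular $p$-form $z$, satisfying \textup{(A)} and \textup{(N)}, such that the class is represented by a cycle lying in the union of the cones $\sigma$ with $z_\sigma\ne0$.
\end{prop}

\begin{prop}\label{Sheet}
If $Z$ is a sheet in a slice $X$, then $\kappa(Z)\ge\kappa(X)-1$. Consequently, every slice of codimension $t$ has $\kappa(X)\ge\kappa-t$.
\end{prop}

\begin{prop}\label{Continuation}
Let $1\le p<\kappa$ and let $z$ be a $p$-form satisfying \textup{(A)}. Then $z_\sigma=0$ on every maximal cone with $\kappa(\sigma)\ge p$. If in addition $z$ is rational, regular and satisfies \textup{(N)}, then $z_\sigma=0$ on every maximal cone with $\kappa(\sigma)=p-1$.
\end{prop}

Before proving these, we deduce the results of section \ref{Intro}.

\begin{proof}[Proof of the Main Theorem]
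Put $p=j+1$, so that $1\le p<\kappa\le d$. Given a homology class, take $z$ as in proposition \ref{Harmonic}. If $z$ is nonzero on a cone, it is nonzero on any maximal cone $\sigma$ of $\Sigma'$ containing that cone. Proposition \ref{Continuation} gives $\kappa(\sigma)\le p-2<j$. The maximal cone of $\Sigma$ containing $\sigma$ has the same span as $\sigma$. So our cycle lies in $D_j$.
\end{proof}

\begin{proof}[Proof of corollary \ref{Global}]
The set $D_j$ is empty for $j\le\rho$, and $\Sigma\setminus\ker\phi$ is nonempty. Hence $\tH_j(\Sigma\setminus\ker\phi;\QQ)=0$ for $j<s-1$.

We now apply two results of Wang. For a Lorentzian fan in the sense of \cite{Ross}, such as $\Sigma$, and any pointed cone $K$, the map $\tH_j(\Sigma\setminus\phi^{-1}(K);\QQ)\to\tH_j(\Sigma\setminus\ker\phi;\QQ)$ is injective \cite[Theorem 1.5]{Wang}. This gives the first assertion. For any fan and any $s\ge1$, the first assertion for all $K$ is equivalent to the second for all $P$ \cite[Theorem 1.4]{Wang}.

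In cases 1 and 2 we have $\kappa\le3\le\rho+2$. A maximal cone with $\kappa(\sigma)=\rho$ meets the fiber over some nonzero point in dimension $d-\rho$, so case 3 also gives $\kappa\le\rho+2$.
\end{proof}

Section \ref{HarmonicProof} proves proposition \ref{Harmonic}. Section \ref{Index} extends the Hodge index theorem from fans to slices, and sections \ref{SheetProof} and \ref{ContProof} prove the other two propositions. We finish with examples, questions and an appendix on subdivisions.

\section{Proof of proposition \ref{Harmonic}}\label{HarmonicProof}

Call a ray $a$ of $\Sigma'$ \emph{positive} if $B$ is not zero on it. Choose a rational generator $v_a$ of each ray, with $B(v_a)=1$ when $a$ is positive. Let $\Delta$ be the simplicial complex formed by the cones all of whose rays are positive, realized on the vertices $v_a$. Shrinking the coordinates along the other rays to zero and rescaling, we see that $\Sigma\setminus\ker\phi$ deformation retracts onto $\Delta$.

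Let $x_a\in A^1(\Sigma')$ be the class of the function which is $1$ at $v_a$ and $0$ at the other generators, and put $x_\sigma=\prod_{a\in\sigma}x_a$. The class of $B$ is the sum of the $x_a$ over positive $a$. Give a face $\sigma$ of $\Delta$, possibly empty, the positive weight
$$w_\sigma=\deg\big(x_\sigma\,\omega^{d-|\sigma|}\big).$$
These weights define an inner product on the augmented rational cochain complex of $\Delta$. By finite dimensional Hodge theory, each class in $\tH_{p-1}(\Delta;\QQ)$ is represented by a cycle $\sum_\sigma w_\sigma f(\sigma)\,\sigma$ with $f$ harmonic. This means that $f$ is an alternating function on ordered faces with $p$ vertices, that $\delta f=0$, and that
\begin{equation}\label{Coclosed}
\sum_a w_{a\cup\tau}\,f(a,\tau)=0\qquad\text{for every }\tau\in\Delta\text{ with }p-1\text{ vertices}.
\end{equation}
Extend $f$ by zero to the faces of $\Sigma'$ outside $\Delta$, and define $z$ by
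$$z_\sigma(v_{a_1},\ldots,v_{a_p})=f(a_1,\ldots,a_p)\qquad\text{for rays }a_1,\ldots,a_p\text{ of }\sigma.$$
Then $z$ is rational, satisfies (N), and has the required support. It remains to check regularity and (A).

\medskip
\noindent\textbf{Regularity.} The computation is in the style of Garland \cite{Garland}. For $\tau\in\Delta$ with $p-1$ vertices, put $g_\tau=\sum_a f(a,\tau)x_a$, summing over the link of $\tau$. Equation (\ref{Coclosed}) says that $\deg(x_\tau g_\tau\omega^{d-p})=0$. The fan $\Star(\tau)$ has dimension $d-p+1\ge2$, so proposition \ref{HR} gives
\begin{equation}\label{Negative}
\deg\big(x_\tau g_\tau^2\,\omega^{d-p-1}\big)\le0.
\end{equation}
We claim that
\begin{equation}\label{Bochner}
\sum_\tau x_\tau g_\tau^2=\sum_\sigma f(\sigma)^2\,x_\sigma B.
\end{equation}
A monomial $x_\sigma x_a$ with $a\in\sigma$ has coefficient $f(\sigma)^2$ on both sides. For a face $\pi=(a_0,\ldots,a_p)$ of $\Delta$, set $f_i=(-1)^if(\pi\setminus a_i)$. The coefficient of $x_\pi$ is $-\sum_{i\ne k}f_if_k$ on the left and $\sum_if_i^2$ on the right. These agree because $\sum_if_i=\delta f(\pi)=0$.

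Multiply (\ref{Bochner}) by $\omega^{d-p-1}$ and take degrees. The right side is nonnegative since $B$ is convex. So equality holds in (\ref{Negative}) for every $\tau$, and $g_\tau$ is zero in $A^1(\Star(\tau))$. In other words, there is a linear function $\ell_\tau$, vanishing on $\tau$, with $\ell_\tau(v_a)=f(a,\tau)$ for every ray $a$ in the link of $\tau$ in $\Sigma'$. For $\tau\notin\Delta$ the same is true with $\ell_\tau=0$. By multilinearity, $z$ is regular.

\medskip
\noindent\textbf{Condition (A).} Let $h$ factor through $\phi$, and let $F(\pi)=\sum_ih(v_{a_i})f_i$ be the value of $h\wedge z$ on the generators of a face $\pi=(a_0,\ldots,a_p)$ of $\Sigma'$. Since $h$ vanishes on the rays which are not positive, $F$ is supported on $\Delta$. Put $\tilde h(\sigma)=\sum_{a\in\sigma}h(v_a)$. For $\pi\in\Delta$,
$$F(\pi)=\sum_i\big(\tilde h(\pi)-\tilde h(\pi\setminus a_i)\big)f_i=-\delta(\tilde hf)(\pi).$$
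So $F$ is a coboundary.

On the other hand, fix $\sigma\in\Delta$ with $p$ vertices. On the link of $\sigma$ we have $F(a,\sigma)=\ell(v_a)$, where $\ell$ is a linear combination of $h$ and the functions $\ell_{\sigma\setminus b}$ for $b\in\sigma$. This $\ell$ vanishes on $\sigma$, because $h\wedge z$ is alternating. Linear functions are zero in $A^1(\Sigma')$, so
$$\sum_aw_{a\cup\sigma}F(a,\sigma)=\deg\big(x_\sigma\,\ell\,\omega^{d-p-1}\big)=0.$$
Thus $F$ is orthogonal to every coboundary, and $F=0$. \qed

\section{A Hodge index theorem for slices}\label{Index}

Let $X$ be a slice of dimension $e\ge2$. In this section and the next, we refine its cells by a subdivision of $V$ of the kind given by lemma \ref{Subdivide}, and we let $\eta$ be a strictly convex function for that subdivision. By (\ref{Local}), the local fan $\Phi_v$ of $X$ at each vertex $v$ is matroidal. We normalize its degree map $\deg_v$ using the weights of $X$.

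A \emph{divisor} $D$ on $X$ is a family of continuous functions $D_v$, defined on the open stars of the vertices and affine on cells, such that $D_v-D_{v'}$ is the restriction of an affine function on the open star of each bounded edge $vv'$. Each $D_v$ has a class in $A^1(\Phi_v)$, and we set
$$(D^{(1)}\cdots D^{(e)})=\sum_v\deg_v\big(D^{(1)}_v\cdots D^{(e)}_v\big).$$
This is the degree of the usual intersection product of tropical Cartier divisors with $X$ \cite{AR}.

The next lemma adapts a standard argument for degenerating families, in which one corrects a divisor by components of the special fiber. For tropical surfaces, compare Cartwright \cite{Cartwright}.

\begin{lemma}\label{HodgeIndex}
Let $H$ be a product of $e-2$ convex functions on $V$ which are affine on cells. The form $Q(D,D')=(D\,D'H)$ is not positive definite on any two dimensional space of divisors.
\end{lemma}

\begin{proof}
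The conclusion is preserved under limits. Adding a small multiple of $\eta$ to each factor of $H$, we may assume that all the factors are strictly convex. It is then enough to show that $Q(D,\eta)=0$ implies $Q(D,D)\le0$.

Any function $\psi$ on the vertices extends to a function on $X$ which is affine on cells and constant along unbounded edges. For a divisor $D$, let $w_D(\epsilon)$ be the weight of the edge $\epsilon$ in the tropical curve $D\cdot H\cdot X$. Writing $|vv'|$ for lattice length, we have
\begin{equation}\label{Laplace}
\deg_v(\psi\,D\,H)=\sum_{\text{bounded edges }vv'}w_D(vv')\,\frac{\psi(v')-\psi(v)}{|vv'|}.
\end{equation}
Summing over $v$, we find that $Q(\psi,D)=0$ for every $D$.

When $D=\eta$, all the weights in (\ref{Laplace}) are positive. The graph of bounded edges is connected, since $X$ is connected and its cells are pointed. So the right side of (\ref{Laplace}) is the Laplacian of a connected weighted graph, and its image consists of all functions on the vertices with sum zero.

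Now suppose that $Q(D,\eta)=0$. We can choose $\psi$ so that $\deg_v((D+\psi)\,\eta\,H)=0$ at every vertex. Proposition \ref{HR} gives $\deg_v((D+\psi)^2H)\le0$ at every vertex. Hence $Q(D,D)=Q(D+\psi,D+\psi)\le0$.
\end{proof}

\section{Proof of proposition \ref{Sheet}}\label{SheetProof}

The second sentence of the proposition follows from the first by induction on $t$. To prove the first, put $k=\kappa(Z)$ and $e=\dim X$, and suppose that $\kappa(X)\ge k+2$. In particular $e\ge k+2$.

Choose a maximal cell of $X$ whose image under $\phi$ has dimension at least $k+2$, and a rational point $x$ in its relative interior. Choose rational affine functions $h_1,\ldots,h_{k+2}$ which factor through $\phi$, vanish at $x$ and are linearly independent on that cell. Set
$$L=|h_1|+\cdots+|h_{k+2}|.$$
Take the subdivision of section \ref{Index} so that $x$ is a vertex, $Z$ is a subcomplex and $L$ is affine on cells.

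Define $\theta_v=\max(u_v,0)$ for vertices $v\in Z$, and $\theta_v=0$ for the other vertices. This is a divisor. Indeed, along an edge contained in $Z$ the two local functions agree, by the third condition in the definition of a sheet. On the open star of any other edge, each local function is the restriction of an affine function. We record four facts about intersection numbers.

\medskip
\noindent\textbf{(a)} \emph{Every product containing $\theta^2$ is zero.} At $v\in Z$, the functions $\max(u_v,0)$ and $\max(-u_v,0)$ have the same class. No cone of $\Phi_v$ has both a ray where $u_v>0$ and a ray where $u_v<0$, because $Z$ is a subcomplex. So the product of these classes is zero in $A^2(\Phi_v)$.

\medskip
\noindent\textbf{(b)} \emph{$(\theta\,\eta^{e-1})>0$.} The subcomplex $Z$ has a vertex. At each such vertex, $\theta_v$ is a nonnegative combination of classes of rays, and some coefficient is positive by the second condition in the definition of a sheet.

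\medskip
\noindent\textbf{(c)} \emph{Every product containing $\theta L^{k+1}$ is zero.} The cycle $\theta\cdot X$ is supported on $Z$. It suffices to show that intersecting a cycle $Y$ supported on our complex with $L$ either lowers $\kappa(Y)$ or gives zero. Let $\tau$ be a codimension one cell of $Y$ with $\kappa(\tau)=\kappa(Y)$. All the cells of $Y$ containing $\tau$ map into the affine span of $\phi(\tau)$. So a neighborhood in $Y$ of a relative interior point of $\tau$ maps into $\phi(\tau)$. Since $L$ factors through $\phi$ and is affine on $\tau$, it agrees with a single affine function on this neighborhood. Thus $\tau$ has weight zero in $L\cdot Y$.

\medskip
\noindent\textbf{(d)} \emph{$(L^i\eta^{e-i})>0$ for $i\le k+2$.} Every vertex contributes nonnegatively. The fan $\Phi_x$ is complete in $\RR^e$. Up to a positive factor, its contribution is the mixed volume of $i$ copies of a $(k+2)$-dimensional parallelotope and $e-i$ copies of an $e$-dimensional polytope, and this is positive.

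\medskip
The numbers $(\theta L^i\eta^{e-1-i})$ are nonnegative, as all the factors are locally convex. Let $i$ be the largest index for which this number is positive. By (b) and (c), such an index exists and $i\le k$. Form $Q$ using $H=L^i\eta^{e-2-i}$. Then
$$Q(\theta,\theta)=0,\qquad Q(\theta,L)=0,\qquad Q(\theta,\eta)>0,\qquad Q(L,L)>0.$$
By lemma \ref{HodgeIndex}, $Q$ is negative semidefinite on the orthogonal complement of $L$. The vector $\theta$ lies in this complement and is isotropic, so it is orthogonal to the whole complement. It is also orthogonal to $L$, and hence to every divisor. This contradicts $Q(\theta,\eta)>0$. \qed

\section{Proof of proposition \ref{Continuation}}\label{ContProof}

We will repeatedly use the fact that an alternating form annihilated by several linearly independent $1$-forms is divisible by their product. By (A), this shows at once that $z_\sigma=0$ whenever $\kappa(\sigma)>p$.

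\medskip
\noindent\textbf{Part 1: cones with $\kappa(\sigma)=p$.} Suppose that $z_\sigma\ne0$. Choose rational linear functions $m_1,\ldots,m_p$ which factor through $\phi$ and are independent on $\sigma$. Choose a general $y$ in the interior of $m(\sigma)$, and let $X$ be the corresponding slice which meets $\sigma$.

On each cone $\tau$ meeting $X$ the $m_i$ are independent, so $z_\tau=c_\tau\,m_1\wedge\cdots\wedge m_p$ for a unique scalar $c_\tau$. If $\tau\subseteq\tau'$ then $c_\tau=c_{\tau'}$. As $X$ is connected, every $c_\tau$ equals $c_\sigma$, which is nonzero.

By proposition \ref{Sheet}, $\kappa(X)\ge\kappa-p\ge1$. So $\phi$ is not constant on some cell $\tau\cap X$. For that cone $\kappa(\tau)>p$, and so $z_\tau=0$. This is a contradiction.

\medskip
\noindent\textbf{Part 2: cones with $\kappa(\sigma)=p-1$.} We now assume that $z$ is rational, regular and satisfies (N). Suppose that $z_\sigma\ne0$. Choose $m_1,\ldots,m_{p-1}$ and $X$ as before, with one equation fewer. Proposition \ref{Sheet} gives $\kappa(X)\ge2$.

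For each cone $\tau$ meeting $X$ we can write
$$z_\tau=\beta_\tau\wedge m_1\wedge\cdots\wedge m_{p-1}.$$
The restriction of $\beta_\tau$ to $\Span\tau\cap\ker m$, the tangent space of the cell $\tau\cap X$, is unique. From now on $\beta_\tau$ denotes this restriction. These $1$-forms are rational and compatible with passing to faces, and $\beta_\sigma\ne0$. They have two further properties.

First, near any point of $X$ they are all restrictions of one linear function on $V$. Indeed, let the point lie in the relative interior of $\tau$, and choose $v_1,\ldots,v_{p-1}\in\Span\tau$ dual to $m_1,\ldots,m_{p-1}$. For $\tau'\supseteq\tau$, the form $\beta_{\tau'}$ is the restriction of $z_{\tau'}(\,\cdot\,,v_1,\ldots,v_{p-1})$, and regularity applies.

Second, suppose that $\beta_\tau\ne0$. Then $z$ is nonzero on every maximal cone containing $\tau$, so Part 1 gives $\kappa(\tau)\le p-1$. Hence $\phi$ and $m$ have the same kernel on $\Span\tau$. It follows that $\phi$ is constant on the cell $\tau\cap X$. It also follows that the recession cone $\tau\cap\ker m$ of this cell lies in $\ker\phi$, so $\beta_\tau$ vanishes on it by (N).

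Choose a positive integer $N$ such that $N\beta_\tau(v-v')\in\ZZ$ whenever $v$ and $v'$ are vertices of a cell $\tau\cap X$. Define $u:X\to\RR/\ZZ$ on that cell by
$$u(x)=N\beta_\tau(x-v)\pmod\ZZ,$$
where $v$ is any of its vertices. This is well defined and continuous. Let
$$Z=u^{-1}(1/2).$$

We check that $Z$ is a sheet. The function $\beta_\tau(x-v)$ is bounded on each cell, since $\beta_\tau$ vanishes on the recession cone. So $Z$ meets each cell in finitely many rational hyperplane sections. Because $\beta_\sigma$ is nonzero and vanishes on the recession cone of $\sigma\cap X$, the function $N\beta_\sigma(x-v)$ takes different integer values at two vertices of that cell. So $Z$ is nonempty.

For $x\in Z$, let $\beta$ be a linear function on $V$ giving our $1$-forms near $x$, and put $u_x=N\beta(\,\cdot\,-x)$. Near $x$, this is the real valued lift of $u-1/2$ which vanishes at $x$. The first and third conditions in the definition of a sheet follow. Finally, $u$ is zero on any cell where $\beta_\tau=0$. So $\beta_\tau\neq0$ on every cell meeting $Z$, which gives the second condition.

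We saw that $\phi$ is constant on each cell with $\beta_\tau\ne0$. Therefore $\kappa(Z)=0$. Since $\kappa(X)\ge2$, this contradicts proposition \ref{Sheet}. \qed

\section{Examples}\label{Examples}

\textbf{Example:} Let $M$ be Boolean, so that $\Sigma=V$. Then $\Sigma\setminus\ker\phi$ is homotopy equivalent to a sphere of dimension $\kappa-1$, while $D_{\kappa-1}$ is empty. So the range $j\le\kappa-2$ in the Main Theorem cannot be enlarged.

\medskip
\noindent\textbf{Example:} Let $M$ be arbitrary, and let $\phi$ be the quotient by any rational subspace of dimension at most two. Case 3 of corollary \ref{Global} applies, however special the position of that subspace with respect to $\Sigma$.

\medskip
Our method also says something about the reduced Orlik--Solomon algebra of $M$. This algebra is the exterior algebra of $V^*$, modulo the forms which vanish on the span of every cone of $\Sigma$ \cite{Zharkov}. Adiprasito and Wang conjecture that, if a space $U$ of elements of degree one annihilates a nonzero element $z$ of degree $p$, then $U^{p+1}=0$ \cite[Conjecture 1.14]{Wang}. We obtain the case in which $z$ is a product and the coefficients are rational.

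\begin{prop}
In the reduced Orlik--Solomon algebra of any loopless matroid over $\QQ$, let $z=a_1\cdots a_p$ be a nonzero product of $p\ge1$ elements of degree one. If $U$ is a space of elements of degree one with $Uz=0$, then $U^{p+1}=0$.
\end{prop}

\begin{proof}
Let the coordinates of $\phi$ be the $a_i$ together with a basis of $U$. Then $z$ restricts to a $p$-form satisfying (A). It is nonzero on some maximal cone $\sigma$, and there $\kappa(\sigma)\ge p$. If $U^{p+1}\ne0$ then $\kappa>p$, contradicting the first part of proposition \ref{Continuation}.
\end{proof}

\section{Further Questions and Speculations}\label{Questions}

The main question is whether the classes carried by $D_j$ always vanish. The first open case is $d=\kappa=4$ and $j=2$. By the results above, a nonzero class would give a nonzero $2$-form on a three dimensional slice, supported on cells where $\phi$ is constant. The kernel of such a form defines a foliation by curves, and a foliation by curves need not supply a hypersurface to which lemma \ref{HodgeIndex} applies. We do not know how to exclude such a form, nor do we know an example.

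\medskip
\noindent\textbf{Question:} Our proof uses nothing about matroids beyond the Hodge--Riemann relations in degree at most one. Do the higher Hodge--Riemann relations settle the Vanishing Problem, or must a full solution use the lattice of flats itself?

\section{Appendix: A polyhedral lemma}

The following fact is standard.

\begin{lemma}\label{Subdivide}
Given finitely many rational cones in a rational vector space, there is a complete projective simplicial rational fan in which each of them is a union of cones. Given finitely many rational polyhedra in $V$, there is a finite rational subdivision of $V$ into pointed polyhedra such that:
\begin{enumerate}
\item each given polyhedron is a union of cells;
\item there is a convex function whose domains of linearity are the maximal cells;
\item the local fan at each vertex is simplicial;
\item every function on the vertices extends to a continuous function which is affine on cells and constant along unbounded edges.
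\end{enumerate}
\end{lemma}

\begin{proof}
Take a central hyperplane arrangement which includes the coordinate hyperplanes and hyperplanes defining all the given cones. Its fan is projective, since the sum of the absolute values of the defining equations is strictly convex on it. Star subdivisions at its rays make it simplicial and keep it projective.

For the second statement, apply the first in $V\times\RR$ to the hyperplane $V\times\{0\}$ and to the closed cones over the given polyhedra placed at height one. Intersect the resulting fan with $V\times\{1\}$. Properties 1 and 2 are inherited from the fan, and the local fan at a vertex is the star of a ray. For property 4, assign the given values on the rays of positive height, assign zero on the other rays, and extend linearly over the simplicial cones.
\end{proof}

\end{document}
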